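\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Blow up from a single characteristic]{Blow up from a single characteristic for a 1D model of the 2D Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Kiselev and Yao introduced a 1D model of the inviscid 2D Boussinesq system and proved that its smooth solutions can blow up in finite time. We give a short, self-contained proof of their theorem. The model reduces to one second order ODE in a Banach space, which yields local well-posedness and the Beale-Kato-Majda criterion. Blow up follows by evaluating this ODE at one point where the initial density decreases.
\end{abstract}

\maketitle

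\section{Introduction}

The vorticity $\omega$ and density $\rho$ of an ideal buoyant fluid in the plane obey the Boussinesq system
\[
\partial_t\omega+(u\cdot\nabla)\omega=\partial_{x_1}\rho,\qquad
\partial_t\rho+(u\cdot\nabla)\rho=0,\qquad
u=\nabla^\perp(-\Delta)^{-1}\omega .
\]
For the closely related axi-symmetric 3D Euler equation, Luo and Hou \cite{LH} found numerical evidence of a singularity at a hyperbolic point of the flow on the boundary. Kiselev and \v{S}ver\'ak \cite{KS} identified the main term of the 2D Biot-Savart law near such a point. Guided by these works, Choi, Kiselev and Yao \cite{CKY} proposed the following model on $[0,1]$:
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\rho+u\,\partial_x\rho=0,\qquad \partial_t\omega+u\,\partial_x\omega=\partial_x\rho,\\[0.1cm]
u(t,x)=-x\,\Omega(t,x),\qquad \Omega(t,x)=\displaystyle\int_x^1\frac{\omega(t,y)}{y}\,dy,\\[0.25cm]
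\omega(0,x)=\omega_0(x),\qquad \rho(0,x)=\rho_0(x).
\end{cases}
\end{equation}
By a \emph{solution} on $[0,T)$ we mean a pair $\omega,\rho\in C^1([0,T)\times[0,1])$ that satisfies \eqref{eq:system} and vanishes at $x=0$ and $x=1$. This class contains the $H^m_0\times H^{m+1}_0$ solutions, $m\ge2$, considered in \cite{CKY}. We write $C_0^\infty$ for the smooth functions with compact support in $(0,1)$.

The main theorem of \cite{CKY} says that some data in $C_0^\infty$ lead to blow up at a finite time $T^*$, with $\int_0^{T^*}\|\omega\|_{L^\infty}dt=\infty$. Its proof has three parts: a local theory based on energy estimates, a separate argument for a Beale-Kato-Majda type criterion \cite{BKM}, and a recursive estimate along infinitely many characteristics. Choi, Hou, Kiselev, Luo, \v{S}ver\'ak and Yao \cite[Sections 3.3, 3.4]{CHKLSY} later found two shorter arguments for the third part, written for nondecreasing densities. One applies Jensen's inequality twice to an entropy. The other derives a pair of differential inequalities for weighted integrals of $\rho$ and $\rho\omega$. These are the simplest earlier arguments that we know. Self-similar profiles for the model were constructed, with computer assistance, by Hou and Liu \cite{HL}.

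Here we obtain all three parts from one ODE. Sections 2 and 3 treat local well-posedness and the continuation criterion, and Section 4 completes the proof of the following form of the theorem of \cite{CKY}.

\begin{thm}\label{mainthm}
Let $\omega_0,\rho_0\in C_0^\infty$, and suppose that $\rho_0'(a)<0$ and $\omega_0(a)\le0$ at some point $a\in(0,1)$. Then the unique maximal solution of \eqref{eq:system} is smooth, and its lifespan $T^*$ satisfies
\[
T^*\le\frac{\pi}{\sqrt{2a|\rho_0'(a)|}}
\qquad\text{and}\qquad
\int_0^{T^*}\|\omega(t)\|_{L^\infty}\,dt=\infty .
\]
\end{thm}

For example, one can take $\omega_0=0$ and any nonzero $\rho_0\in C_0^\infty$. The data constructed in \cite{CKY} also qualify. A few more lines show that every nonzero $\rho_0\in C_0^\infty$ produces blow up, whatever $\omega_0\in C_0^\infty$ is (Corollary \ref{cor:all}).

The idea is to look where the density decreases, whereas the earlier proofs work where it increases. With $D=\partial_t+u\,\partial_x$, the nonlocal term $\Omega$ cancels in the identity $D(x\partial_x\rho)=-\omega\,x\partial_x\rho$. Hence on a characteristic where $\partial_x\rho<0$, the function $g=\ln|x\partial_x\rho|$ satisfies
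\[
D^2g=-D\omega=|\partial_x\rho|\ge e^{g},
\]
simply because $x\le1$. If $Dg\ge0$ initially, this inequality has no global solution. No integral functional is needed, and nothing has to be known about the other characteristics.

Several ingredients are borrowed. The cancellation comes from the local relation $\partial_x(u/x)=\omega/x$, which was exploited in \cite{CHKLSY}. The entropy computation there is the closest earlier work: it amounts to averaging our equation \eqref{eq:ode} against $\rho_0'\,dx$ when $\rho_0'\geq0$. Solving a fluid equation as an ODE in a Banach space is the particle trajectory method \cite[Chapter 4]{MB}. Kiselev and Tan \cite{KT} and Kiselev and Yang \cite{KY} used data supported away from $x=0$ to shorten the local theory of related models. For the model with forcing $\rho/x$ in place of $\partial_x\rho$, an inequality $g''\ge ce^g$ is derived in \cite[Section 3]{KY}, with $e^{-g}$ the position of a particle approaching the origin. Finally, following a derivative along one characteristic is the classical way to detect a shock \cite{Lax}.

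Like the theorem in \cite{CKY}, Theorem \ref{mainthm} does not say where the first singularity forms. The mechanism in our proof is compression by negative vorticity, which differs from the inflow toward the origin seen in \cite{LH}. It is special to the velocity law in \eqref{eq:system}, while the second argument of \cite{CHKLSY} also handles the Hou-Luo model, where $\partial_xu$ is the Hilbert transform of $\omega$.

\section{Local well-posedness}

Fix any $\omega_0,\rho_0\in C_0^\infty$ and set $k(x)=-x\rho_0'(x)$. We will reduce \eqref{eq:system} to the problem
\begin{equation}\label{eq:ode}
\partial_t^2v=N(v),\qquad v(0)=0,\qquad \partial_tv(0)=-\omega_0,
\end{equation}
where
\[
N(v)(x)=k(x)\exp\Big(v(x)+\int_x^1e^{-v(y)}\,\frac{dy}{y}\Big),\qquad N(v)(0)=0 .
\]
The characteristics $\phi_t(x)$ of a solution are defined by $\frac{d}{dt}\phi_t(x)=u(t,\phi_t(x))$ and $\phi_0(x)=x$.

\begin{lem}\label{lem:reduction}
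If $(\omega,\rho)$ solves \eqref{eq:system} on $[0,T)$, then $v(t,x)=-\int_0^t\omega(s,\phi_s(x))\,ds$ solves \eqref{eq:ode} in $C([0,1])$, and for $0<x\le1$,
\begin{equation}\label{eq:recover}
\begin{gathered}
\phi_t(x)=\exp\Big(-\int_x^1e^{-v(t,y)}\,\frac{dy}{y}\Big),\\
\omega(t,\phi_t(x))=-\partial_tv(t,x),\qquad \rho(t,\phi_t(x))=\rho_0(x).
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Since $\omega(t,0)=0$, the functions $\omega/x$, $\Omega$ and $\partial_xu=\omega-\Omega$ are continuous up to $x=0$. As $u$ vanishes at both endpoints, $\phi_t$ is an increasing $C^1$ diffeomorphism of $[0,1]$. For $x>0$,
\[
\frac{d}{dt}\big(\ln\partial_x\phi_t-\ln\phi_t\big)=(\partial_xu+\Omega)(t,\phi_t)=\omega(t,\phi_t)=-\partial_tv,
\]
and therefore
\begin{equation}\label{eq:jac}
\frac{\partial_x\phi_t}{\phi_t}=\frac{e^{-v}}{x}.
\end{equation}
Integrating over $[x,1]$ gives the first formula in \eqref{eq:recover}. The other two follow from the definition of $v$ and the transport of $\rho$. Finally, by the vorticity equation,
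\[
\partial_t^2v=-(\partial_x\rho)(t,\phi_t)=-\frac{\rho_0'}{\partial_x\phi_t}=\frac{k\,e^{v}}{\phi_t}=N(v).\qedhere
\]
\end{proof}

We use Picard's theorem in the following form (see e.g. \cite[Chapters 3, 4]{MB}). \emph{Let $X$ be a Banach space and let $N:X\to X$ be Lipschitz on bounded sets. Then $v''=N(v)$, with $v(0),v'(0)\in X$ given, has a unique maximal solution $v\in C^2([0,T);X)$, where $0<T\le\infty$. If $T<\infty$, then $v$ is unbounded in $X$.} The last assertion is usually stated for the pair $(v,v')$, but on a finite interval a bound on $v$ also bounds $v''$ and hence $v'$.

\begin{prop}\label{exist}
Problem \eqref{eq:ode} has a unique maximal solution $v$ in $C([0,1])$, defined on an interval $[0,T^*)$. Formulas \eqref{eq:recover} define a smooth solution of \eqref{eq:system} on $[0,T^*)$ with $\omega(t),\rho(t)\in C_0^\infty$. Every solution of \eqref{eq:system} with the same data is a restriction of this one.
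\end{prop}

\begin{proof}
\textbf{Step 1.} Since $k$ vanishes near $0$, we may cut off the weight $1/y$ smoothly near $0$ without changing $N$. Thus, for each $m\ge0$, the map $N$ is built from bounded linear maps and exponentials in the Banach algebra $C^m([0,1])$. So it is smooth, and Lipschitz on bounded sets. Picard's theorem gives a maximal solution in $C^m$ with lifespan $T_m$. By uniqueness these solutions agree, and $T^*:=T_0\ge T_1\ge\cdots$.

Suppose that $T_m<T_{m-1}$ for some $m\ge1$. Then $v$ is bounded in $C^{m-1}$ on $[0,T_m]$. The expression $\partial_x^mN(v)-N(v)\,\partial_x^mv$ involves only derivatives of $v$ of order less than $m$, so
\[
\|\partial_t^2v\|_{C^m}\le C\,(1+\|v\|_{C^m})\qquad\text{on }[0,T_m).
\]
By Gronwall's inequality $v$ is bounded in $C^m$ on $[0,T_m)$, a contradiction. Hence $T_m=T^*$ for all $m$. Differentiating \eqref{eq:ode} in $t$ now shows that $v\in C^\infty([0,T^*)\times[0,1])$.

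\smallskip
\noindent\textbf{Step 2.} By \eqref{eq:ode}, $v$ vanishes wherever $k=\omega_0=0$, in particular in a fixed neighborhood of each endpoint. Define $\phi_t$ by \eqref{eq:recover}. It satisfies \eqref{eq:jac}, fixes $1$, and equals $c(t)x$ near $0$ with $c$ smooth and positive. So it is a smooth family of diffeomorphisms of $[0,1]$, with $\phi_0(x)=x$. Then \eqref{eq:recover} defines smooth functions $\omega,\rho$, compactly supported in $(0,1)$ at each time, with initial values $\omega_0,\rho_0$. Substituting $z=\phi_t(y)$, so that $dz/z=e^{-v}\,dy/y$, we find
\[
\frac{d}{dt}\ln\phi_t(x)=\int_x^1\partial_tv\;e^{-v}\,\frac{dy}{y}=-\int_{\phi_t(x)}^1\omega(t,z)\,\frac{dz}{z}.
\]
Thus $\phi_t$ is the flow of $u=-x\Omega$, and the equation for $\rho$ holds. So does the equation for $\omega$, because
\[
\frac{d}{dt}\,\omega(t,\phi_t)=-N(v)=\frac{\rho_0'}{\partial_x\phi_t}=(\partial_x\rho)(t,\phi_t).
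\]
The last claim follows from Lemma \ref{lem:reduction} and uniqueness for \eqref{eq:ode}.
\end{proof}

\section{A Beale-Kato-Majda type criterion}

Since $v$ is a time integral of the vorticity, the continuation criterion for \eqref{eq:ode} is already the one we need.

\begin{prop}\label{bkm}
If $T^*<\infty$, then $\int_0^{T^*}\|\omega(t)\|_{L^\infty}\,dt=\infty$.
\end{prop}

\begin{proof}
We have $\|v(t)\|_{L^\infty}\le\int_0^t\|\omega(s)\|_{L^\infty}\,ds$. By Picard's theorem in $C([0,1])$, the left side is unbounded on $[0,T^*)$.
\end{proof}

\section{Finite time blow up}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Propositions \ref{exist} and \ref{bkm}, only the bound on $T^*$ remains. Put $f(t)=v(t,a)$ and $\kappa=k(a)=a|\rho_0'(a)|>0$. The integral in the definition of $N$ is nonnegative, so \eqref{eq:ode} at $x=a$ gives
\[
f''\ge\kappa e^{f},\qquad f(0)=0,\qquad f'(0)\ge0 .
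\]
Hence $f'>0$ for $t>0$. Multiplying by $2f'$ and integrating, we get $(f')^2\ge2\kappa(e^f-1)$. Therefore every $t\in(0,T^*)$ satisfies
\[
\sqrt{2\kappa}\;t\le\int_0^{f(t)}\frac{ds}{\sqrt{e^s-1}}=2\arctan\sqrt{e^{f(t)}-1}<\pi .\qedhere
\]
\end{proof}

The proof of the main theorem is complete. We end with a consequence that determines which data in $C_0^\infty$ blow up.

\begin{cor}\label{cor:all}
Let $\omega_0,\rho_0\in C_0^\infty$. Then $T^*<\infty$ if and only if $\rho_0\not\equiv0$.
\end{cor}

\begin{proof}
If $\rho_0\equiv0$, then $v=-t\omega_0$ solves \eqref{eq:ode} for all time. Otherwise, choose an open interval $I$ on which $\rho_0'<0$, and suppose that $T^*=\infty$. Since $\int_I\partial_x\phi_t\,dx\le1$, the Cauchy-Schwarz inequality gives
\[
\frac{d}{dt}\int_I\omega(t,\phi_t(x))\,dx=-\int_I\frac{|\rho_0'|}{\partial_x\phi_t}\,dx\le-\Big(\int_I|\rho_0'|^{1/2}\,dx\Big)^2 .
\]
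The right side is a negative constant, so $\omega(t_0,a)\le0$ for some $t_0\geq 0$ and some $a\in\phi_{t_0}(I)$. Also $\partial_x\rho(t_0,a)<0$ by \eqref{eq:recover}. Theorem \ref{mainthm}, applied to the data $\omega(t_0),\rho(t_0)\in C_0^\infty$, now contradicts $T^*=\infty$.
\end{proof}

\end{document}
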